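\documentclass{amsart}

\usepackage{parskip}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OB}{\operatorname{OB}}
\newcommand{\Fr}{\operatorname{Fr}}

\title[Contact forms with the same Reeb vector field]{Stein fillable and overtwisted contact forms with the same Reeb vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every odd dimension at least five we construct a vector field on a closed manifold which is the Reeb vector field of both a Stein fillable and an overtwisted contact form. From dimension seven on the manifold is a sphere. We also show that every closed contact manifold of dimension $4k+1 \ge 5$ has a Reeb flow which, after a change of time, is the Reeb flow of an overtwisted contact form.
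\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about contact structures has been learned from their Reeb flows. Hofer \cite{Hofer} showed that an overtwisted disc in a closed three-manifold forces every Reeb flow to have a contractible periodic orbit. Contact homology \cite{EGH,Pardon} organises the periodic orbits into an invariant of the contact structure. Its differential, however, counts pseudoholomorphic curves, and to define these one needs the contact form and not only its flow. This leaves the problem of how much of the contact structure can be recovered from the Reeb vector field alone.

In dimension three everything can be recovered. If two contact forms on a closed three-manifold have the same Reeb vector field, then their convex combinations are contact forms, and Moser's argument gives an isotopy from one to the other \cite[Proposition 2.1]{Geiges:Volume}. For three-dimensional Anosov Reeb flows even the topological orbit equivalence class determines the contact structure, by work of Barthelm\'e--Mann \cite{BarthelmeMann}. Some of this rigidity survives in all dimensions: Croke--Kleiner \cite{CrokeKleiner} and Abbondandolo observed that the Reeb vector field determines the contact volume; see \cite[Section 1]{Geiges:Volume}.

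This observation led Viterbo to ask whether non-diffeomorphic contact forms can have the same Reeb vector field. Geiges \cite[Theorem 10.1]{Geiges:Volume} gave examples in all odd dimensions at least nine. They are connection forms on a circle bundle, whose curvatures are cohomologous but non-diffeomorphic symplectic forms due to McDuff \cite{McDuff}. Dimensions five and seven are not covered by that theorem, and it is left open in \cite[Remark 10.2]{Geiges:Volume} whether the contact \emph{structures} in the examples differ. Moreover, contact structures obtained in this way are always strongly fillable, so the method cannot decide whether the Reeb vector field detects tightness.

Here we show that it does not, in any dimension greater than three. Overtwistedness is meant in the sense of Borman--Eliashberg--Murphy \cite{BEM}. All contact structures are co-oriented, and $R_\alpha$ denotes the Reeb vector field of $\alpha$.

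\subsection{First result: A common Reeb vector field}

\begin{thm}
\label{thm:main}
For every $n \ge 2$ there is a closed simply connected manifold $X^{2n+1}$ with two contact forms $\alpha$ and $\beta$ such that
$$ R_\alpha=R_\beta, $$
where $\ker\alpha$ is Stein fillable and $\ker\beta$ is overtwisted. Furthermore:
\begin{itemize}
\item When $n \ge 3$ we can take $X=S^{2n+1}$, with a Stein filling diffeomorphic to the ball.
\item For any closed connected contact manifold $(Z^{2n+1},\zeta)$, the contact structure $\zeta \,\sharp \ker\alpha$ and the overtwisted contact structure $\zeta \,\sharp \ker\beta$ on $Z \,\sharp\, X$ have contact forms with a common Reeb vector field.
\end{itemize}
\end{thm}

An overtwisted contact manifold has no Stein filling \cite{BEM}, so $\ker\alpha$ and $\ker\beta$ are not diffeomorphic. Thus Viterbo's question has a positive answer in every odd dimension at least five, already on the level of contact structures. The two items together show that, in dimension at least seven, a pair as in the theorem exists on every closed manifold that carries a Stein fillable contact structure.

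\begin{rmk}
Contact homology vanishes for overtwisted contact structures \cite{BvK,CMP} and is non-zero for Stein fillable ones \cite{Pardon}. Hence even its vanishing cannot be read off from the parametrised Reeb flow.
\end{rmk}

Our flows are periodic on an open set, and the construction depends on this.

\begin{quest}
Can a vector field all of whose periodic orbits are non-degenerate be the Reeb vector field of both a tight and an overtwisted contact form?
\end{quest}

\subsection{Second result: Overtwisting by a change of time}

The fillable sphere in Theorem \ref{thm:main} is not claimed to be the standard one. If the flow may be reparametrised then, in half of the dimensions, the first contact structure can be prescribed arbitrarily.

\begin{thm}
\label{thm:time}
Let $n \ge 2$ be even and let $(Z^{2n+1},\xi)$ be a closed connected contact manifold. There exist a contact form $\alpha$ for $\xi$, an overtwisted contact form $\beta$ on $Z$, and a smooth function $g \colon Z \to (0,+\infty)$ such that
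$$ R_\beta=g R_\alpha. $$
We may assume that $\beta=\alpha$ outside of any given Darboux ball, and that $\ker\beta$ is given inside this ball by a model that does not depend on $(Z,\xi)$.
\end{thm}

This, too, is false in dimension three. There, two contact forms that induce the same orientation and have positively proportional Reeb vector fields are joined by a segment of contact forms.

Call a vector field {\bf Reeb-like} if it is a positive function times the Reeb vector field of some contact form.

\begin{cor}
Let $n \ge 2$ be even, and let $\xi_0$ and $\xi_1$ be contact structures on a closed connected manifold $Z^{2n+1}$ that are homotopic as almost contact structures. Any Reeb vector field of $\xi_0$ is joined to any Reeb vector field of $\xi_1$ by a path of Reeb-like vector fields.
\end{cor}
\begin{proof}
The contact forms of a fixed contact structure form a convex set, so Reeb vector fields of isotopic contact structures are joined by such a path. We may therefore assume that $\xi_0$ and $\xi_1$ have a common Darboux ball. Since $SO(2n+1)/U(n)$ is simply connected, the homotopy of almost contact structures can be made constant on a smaller ball.

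Apply Theorem \ref{thm:time} to both structures inside the smaller ball. The two resulting overtwisted structures are homotopic as almost contact structures, and hence isotopic by \cite[Corollary 1.3]{BEM}. It remains to note that $R_\alpha$ and $gR_\alpha$ are joined by the Reeb-like vector fields $(1-s+sg)R_\alpha$, $s \in [0,1]$.
\end{proof}

\subsection{Main idea of the proofs}

On an open set where the Reeb flow is a free circle action, the vector field remembers the quotient as a smooth manifold together with a circle bundle. It does not remember the symplectic form on the quotient. If we cut a product piece out of such a set and glue in the mapping torus of a symplectomorphism, then the resulting flow depends only on the \emph{smooth} position of the piece. The resulting contact structure depends on its symplectic position.

We use a symplectomorphism that contains a negative Dehn twist, and two positions for it. In one position it produces a negatively stabilised open book, which is overtwisted by Casals--Murphy--Presas \cite{CMP}. In the other position it produces the boundary of a Weinstein domain, obtained from Avdek's Liouville connect sum \cite{Avdek}. At first the two positions lie in different contact manifolds. Proposition \ref{prp:join} uses subcritical surgery to place them in one connected set on which the Reeb flow is periodic. There they can be exchanged by a diffeomorphism that commutes with the flow.

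\section{Prerequisites}

Throughout, contact manifolds have dimension $2n+1 \ge 5$, and $S^1=\R/\Z$.

\subsection{Subcritical surgery}

By a {\bf surgery of index $k$} we mean the effect on a contact manifold of attaching a Weinstein $k$-handle along a framed isotropic $(k-1)$-sphere; see \cite[Chapter 6]{Geiges:Book}. The contact form can be left unchanged outside of an arbitrarily small neighbourhood of the sphere. We only use $k=1,2$, and these surgeries are subcritical since $n \ge 2$. A surgery of index one between two components is the contact connected sum.

Such surgeries preserve Weinstein fillability, which is equivalent to Stein fillability \cite{CE}. A connected sum with an overtwisted manifold is overtwisted, since it can be performed away from an overtwisted disc. A subcritical surgery on an overtwisted manifold yields an overtwisted manifold by \cite[Section 2.3]{CMP}.

\subsection{Mapping tori and open books}

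Let $(A^{2n},\lambda)$ be a compact exact symplectic manifold with boundary. A diffeomorphism $\varphi$ of $A$ is {\bf admissible} if it is the identity near $\partial A$ and
$$ \varphi^*\lambda=\lambda+dh, $$
where $h$ vanishes near $\partial A$ and $|h|<1/2$. If $A$ is simply connected and $\partial A$ is connected, then any finite set of symplectomorphisms supported in the interior becomes admissible after $\lambda$ has been multiplied by a small positive constant. We make this rescaling without further comment.

The {\bf mapping torus} of an admissible map is
$$ M(A,\varphi)=(A \times \R)\big/\big((x,t+1+h(x)) \sim (\varphi(x),t)\big). $$
The form $dt+\lambda$ descends to a contact form on it, with Reeb vector field $\partial_t$. Near its boundary $M(A,\varphi)$ coincides with $(A \times S^1,dt+\lambda)$. When $A$ is a Liouville domain, the contact form extends over $\partial A \times D^2$ in a way that does not depend on $\varphi$. The result is the {\bf contact open book} $\OB(A,\varphi)$; see \cite{vanKoert}. If $A$ is Weinstein, then $\OB(A,\id)$ is the boundary of the Weinstein domain $A \times D^2$.

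The next lemma is a special case of Avdek's construction.

\begin{lma}
\label{lma:host}
Let $A$ be a Weinstein domain and let $\varphi$ be admissible. There is a Weinstein domain $W_\varphi$ and a contact form on $\partial W_\varphi$ that contains a copy of $(M(A,\varphi),dt+\lambda)$, such that the inclusion $M(A,\varphi) \hookrightarrow W_\varphi$ is a homotopy equivalence.
\end{lma}
\begin{proof}
Enlarge $A$ to $A'$ by attaching a collar, and extend $\varphi$ by the identity. If $A''$ is a further enlargement and $D^2$ has area $4$, then the boundary of the Weinstein domain $A'' \times D^2$ contains $(A' \times \R/4\Z,dt+\lambda)$. For small $\epsilon>0$ consider the disjoint embeddings of $A'$ given by
$$ i_1(y)=(y,-\epsilon), \qquad i_2(y)=\left(\varphi^{-1}(y),\,1+h(\varphi^{-1}(y))+\epsilon\right). $$
Both pull $dt+\lambda$ back to $\lambda$.

The Liouville connect sum along $i_1$ and $i_2$ is defined as follows. Flow each image along the Reeb vector field for times $z \in [-\epsilon,\epsilon]$, round the corners near $\partial A'$, remove the two resulting neighbourhoods, and glue their convex boundaries by $(z,y) \sim (-z,y)$. The gluing uses transverse contact vector fields, which we take to be $\pm\partial_t$ over $A$. By \cite[Theorem 1.8]{Avdek} the result is the positive end of a Weinstein cobordism, which topologically attaches $A' \times [-1,1]^2$ along the two neighbourhoods. Let $W_\varphi$ be the union of $A'' \times D^2$ and this cobordism.

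The gluing identifies $(x,1+h(x))$ with $(\varphi(x),0)$. It therefore closes up the slab $\{x \in A,\ 0 \le t \le 1+h(x)\}$ to $M(A,\varphi)$. Up to homotopy, $W_\varphi$ is this slab with $A \times [-1,1]$ attached along its two faces by the same identification, which proves the last claim.
\end{proof}

\subsection{Dehn twists and plumbings}
\label{sec:plumbing}

Let $\sigma$ be the map of $T^*S^n$ that moves $(q,p)$ by the unit speed geodesic flow for the time $a(|p|)$, where $a=\pi$ near zero and $a$ has small support. The two Dehn twists along the zero section $S$ are $\sigma^{\pm1}$. The positive one, $\tau_S$, is the one for which $\OB(D^*S^n,\tau_S)$ is the standard contact sphere. The map $\iota(q,p)=(q,-p)$ reverses the geodesic flow, so
\begin{equation}
\label{eq:reverse}
\iota\circ\tau_S\circ\iota=\tau_S^{-1}.
\end{equation}
Since $\iota^*\lambda=-\lambda$, it follows that $\tau_S^{-1}$ is the positive twist with respect to $-\lambda$.

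Given a finite forest, let $A$ be the Weinstein domain obtained by plumbing copies of $D^*S^n$ along each tree and taking the boundary connected sum. Order the zero sections $S_1,\ldots,S_r$ so that each one meets at most one of its predecessors. For $\epsilon \in \{-1,0,1\}^r$ we write
$$ \varphi_\epsilon=\tau_{S_1}^{\epsilon_1} \circ \cdots \circ \tau_{S_r}^{\epsilon_r}. $$

\begin{lma}
\label{lma:plumbing}
\begin{enumerate}
\item If all $\epsilon_i=1$, then $\OB(A,\varphi_\epsilon)$ is the standard contact sphere.
\item If $\epsilon_r=-1$, then $\OB(A,\varphi_\epsilon)$ is overtwisted.
\item If all $\epsilon_i \neq 0$ and the intersection form of $A$ is unimodular, then $(\varphi_\epsilon)_*-\id$ is an automorphism of $H_n(A;\Z)$.
\end{enumerate}
\end{lma}
\begin{proof}
The domain $A$ is built from the ball in $r$ steps. In the $i$-th step a handle is attached along the boundary of a Lagrangian disc, and $S_i$ is the union of this disc and the core of the handle. To compose the monodromy with $\tau_{S_i}^{\pm 1}$ is, by definition, a positive or negative stabilisation of the open book. Positive stabilisation preserves the contact manifold by a result of Giroux; see \cite{vanKoert}. A negatively stabilised open book is overtwisted by \cite[Theorem 1.1]{CMP}. This proves (1) and (2).

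For (3), the Picard--Lefschetz formula gives $(\varphi_\epsilon)_*x-x=\sum_i c_i[S_i]$ with
$$ c_i=\pm\Big( x \cdot S_i+\sum_{j>i} c_j\, S_j \cdot S_i \Big). $$
The map $x \mapsto (x \cdot S_i)_i \in \Z^r$ is an isomorphism by unimodularity, and $(x \cdot S_i)_i \mapsto (c_i)_i$ is triangular with diagonal entries $\pm 1$.
\end{proof}

\begin{exm}
\label{exm:sphere}
Let $n \ge 3$. The plumbing along $E_8$ for even $n$, or along $A_2$ for odd $n$, has unimodular intersection form, and its boundary is a homotopy sphere. The group of homotopy $(2n-1)$-spheres is finite \cite{KervaireMilnor}. A forest consisting of a suitable number of copies of this tree therefore gives a unimodular $A$ whose boundary is diffeomorphic to $S^{2n-1}$.
\end{exm}

\subsection{Periodic regions}

A {\bf periodic region} of $(Y,\alpha)$ is an open set $P \subset Y$ that is a union of Reeb orbits of minimal period one. It is a principal circle bundle $\pi \colon P \to N$. We orient its {\bf base} $N$ by the symplectic form induced by $d\alpha$.

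Let $(U^{2n},\lambda)$ be a compact exact symplectic manifold. A {\bf product chart} is an embedding $j$ of $U \times S^1$ into a periodic region such that $j^*\alpha=dt+\lambda$. It is automatically $S^1$-equivariant. If $\varphi$ is an admissible map of $U$, we can replace the image of $j$ by $M(U,\varphi)$. This gives a manifold with a contact form, which we denote by $Y[\varphi]$. For two product charts $j_0,j_1$ of $U \times S^1$ with disjoint images, we write $Y[\varphi_0,\varphi_1]$ for the result of inserting $\varphi_i$ at $j_i$.

\begin{lma}
\label{lma:transport}
Suppose that a diffeomorphism $F$ of $Y$ preserves $R_\alpha$ and satisfies $F \circ j_0=j_1$ and $F \circ j_1=j_0$. Then there is a diffeomorphism
$$ Y[\varphi_0,\varphi_1] \to Y[\varphi_1,\varphi_0] $$
that takes one Reeb vector field to the other and equals $F$ outside of the mapping tori.
\end{lma}
\begin{proof}
Use $F$ outside of the mapping tori, and the identity on $M(U,\varphi_0)$ and on $M(U,\varphi_1)$. By assumption these maps agree on the collars where the mapping tori coincide with $U \times S^1$. Each of them preserves the Reeb vector field.
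\end{proof}

Note that $F$ is not required to preserve the contact structure. We will obtain it from the following fact of differential topology.

\begin{lma}
\label{lma:swap}
Let $N$ be a connected oriented $2n$-manifold without boundary, and let $E$ be a compact oriented $2n$-manifold with $\partial E$ diffeomorphic to $S^{2n-1}$. Let $e_0,e_1 \colon E \to N$ be orientation-preserving embeddings with disjoint images.
\begin{enumerate}
\item There is a compactly supported diffeomorphism $f$ of $N$ with $f \circ e_i=e_{1-i}$ for $i=0,1$.
\item Let $P \to N$ be a principal circle bundle that is trivial over both images. Let $U \subset E$ be a compact simply connected submanifold of codimension zero, and let $j_i \colon U \times S^1 \to P$ be equivariant maps covering $e_i|_U$. Then there is a compactly supported equivariant diffeomorphism $F$ of $P$ with $F \circ j_i=j_{1-i}$ for $i=0,1$.
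\end{enumerate}
\end{lma}
\begin{proof}
(1): Extend the $e_i$ over an exterior collar of $E$, and fix an identification $\partial E=\partial D^{2n}$. Replace both copies of $E$ by $D^{2n}$. This gives a connected oriented manifold $N'$ and two disjoint, equally oriented embeddings $d_0,d_1$ of the larger disc $D^+$ formed by $D^{2n}$ and the collar. By the disc theorem \cite{Palais}, a compactly supported isotopy of $N'$ takes $d_0$ to $d_1$. A second application, in the connected manifold $N' \setminus d_1(D^+)$, arranges that its final map $f'$ also takes $d_1$ to $d_0$. Now put the two copies of $E$ back, and let $f$ exchange them by the identity of $E$ and agree with $f'$ elsewhere.

(2): A trivialisation over $e_i(E)$ differs from $j_i$ by a map $U \to S^1$. This map lifts to $\R$, and hence extends. So the $j_i$ extend to trivialisations over $E$ and its collar. Replacing $E \times S^1$ by $D^{2n} \times S^1$ gives a circle bundle $P' \to N'$ that is trivialised over both copies of $D^+$. Lift the isotopy above by means of a connection. The resulting lift of $f'$ matches the trivialisations up to two maps $D^+ \to S^1$, which we remove by a compactly supported gauge transformation. Finally put the two copies of $E \times S^1$ back as in (1).
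\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Joining two periodic regions}

A {\bf block} in a periodic region $\pi \colon P \to N$ is a set $K=\pi^{-1}(B)$, where $B \subset N$ is a compact connected submanifold of codimension zero with non-empty boundary.

\begin{prp}
\label{prp:join}
For $i=0,1$, let $(Y_i,\alpha_i)$ be a closed connected contact manifold with a block $K_i$ in a periodic region $P_i$, and put $K=K_0 \sqcup K_1$. There is a contact manifold $(Y,\alpha)$ with the following properties.
\begin{itemize}
\item $Y$ is obtained from $Y_0 \sqcup Y_1$ by a connected sum followed by a surgery of index two, both performed away from $K$, and $\alpha=\alpha_i$ near $K_i$.
\item The attaching circle of the second surgery is homotopic in $(Y_0 \,\sharp\, Y_1) \setminus K$ to $\gamma_0\gamma_1^{-1}$, where $\gamma_i$ is a fibre of $P_i$ close to $\partial K_i$.
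\item $K$ is contained in a single block of a connected periodic region of $(Y,\alpha)$.
\end{itemize}
\end{prp}
\begin{proof}
Let $\lambda_0$ be the radial Liouville form on $\R^{2n}$. Choose a fibre $\gamma_i$ slightly outside of $K_i$. By Darboux's theorem and a change of gauge there is a product chart
$$ c_i \colon (B^{2n}_\delta \times S^1,\,dt+\lambda_0) \to P_i \setminus K_i $$
that takes the core $\{0\} \times S^1$ to $\gamma_i$. We shrink $\delta$ whenever necessary.

In the base, choose an embedded arc from the boundary of $\pi(K_i)$ to the point $\pi(\gamma_i)$ that is otherwise disjoint from $\pi(K_i)$. We require it to meet the chart in the non-positive half of the first coordinate axis when $i=0$, and in the non-negative half when $i=1$. Let $\mathcal{A}_i \subset P_i$ be the annulus over this arc. We are going to join the two annuli end to end.

Write $\xi$ for the contact structure and $\Fr$ for the bundle of its positively conformally symplectic frames. The fibre of $\Fr$ is homotopy equivalent to $U(n)$. The derivative of $c_i$ along the core defines a lift $\tilde\gamma_i$ of $\gamma_i$ to $\Fr$.

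\emph{Step 1 (Make the framed orbits homotopic):}
Form the connected sum at points close to $\gamma_0$ and $\gamma_1$ that are disjoint from the annuli. The two orbits then lie in the same component of the complement of $K$. After connecting their lifts by a path, we get an element $w=\tilde\gamma_0\tilde\gamma_1^{-1}$ of the fundamental group of $\Fr$ over this component. Represent the projection of $w$ by an embedded isotropic circle $c$ in the complement of $K \cup \mathcal{A}_0 \cup \mathcal{A}_1$. This is possible by general position and $C^0$-small isotropic approximation.

A surgery along $c$ replaces a neighbourhood $T \cong S^1 \times D^{2n}$ by $D^2 \times S^{2n-1}$. Removing $T$ does not change the fundamental group of $\Fr$, because $c$ has codimension at least four. Since $D^2 \times S^{2n-1}$ is simply connected, gluing it in makes some lift $\tilde c$ of $c$ null-homotopic. The surgery depends on a framing of the conformal symplectic normal bundle of $c$. If this framing is changed by $k \in \pi_1U(n-1)$, then $\tilde c$ is changed by the image of $\pm k$ in $\pi_1U(n)$. As $n \ge 2$, the map $\pi_1U(n-1) \to \pi_1U(n)$ is onto, so we can choose the framing for which $\tilde c$ represents $w$.

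Let $Y$ be the result of this surgery. The loops $\tilde\gamma_0$ and $\tilde\gamma_1$ are now freely homotopic in $\Fr$ over $Y \setminus K$.

\emph{Step 2 (Move one chart onto the other):}
We claim that there is a compactly supported contactomorphism $\Psi$ of $Y \setminus K$ with $\Psi \circ c_0=c_1$ near the core.

Curves positively transverse to $\xi$ satisfy the parametric h-principle \cite[Section 14.2]{EM}, and the set of positively transverse vectors at a point is convex. The projection of the homotopy from Step 1 can therefore be deformed, relative to its ends, to a family $\gamma_s$ of positively transverse immersions. A generic such family consists of embeddings, since $\dim Y \ge 5$. By homotopy lifting, $\gamma_s$ has a lift $\tilde\gamma_s$ that starts at $\tilde\gamma_0$ and ends at $\tilde\gamma_1$. By uniqueness of tubular neighbourhoods there are smooth embeddings $b_s$ of a neighbourhood of the core, with $b_0=c_0$ and $b_1=c_1$, that induce the framed curves $\tilde\gamma_s$.

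Let $\eta_s$ be the contact form for $b_s^*\xi$ with $\eta_s(\partial_t)=1$. It equals $dt+\lambda_0$ for $s=0,1$. For every $s$ it equals $dt$ at the points of the core, and there $d\eta_s|_{\R^{2n}}$ is a positive multiple of $d\lambda_0$. Hence the forms
$$ (1-r)(dt+\lambda_0)+r\eta_s, \qquad r \in [0,1], $$
are contact forms near the core. Apply Gray's argument in the variable $r$. Its vector field vanishes on the core, and it vanishes identically when $s=0,1$. Precomposing $b_s$ with its time-one map thus gives an isotopy of contact embeddings from $c_0$ to $c_1$, defined near the core. We obtain $\Psi$ by cutting off the contact Hamiltonian of this isotopy.

\emph{Step 3 (Choose the contact form):}
Extend $\Psi$ by the identity over $K$. In the chart $c_1$ the annuli $\Psi(\mathcal{A}_0)$ and $\mathcal{A}_1$ lie over opposite halves of the first axis, so near $\gamma_1$ they meet only along $\gamma_1$. They do not meet near $K$. Their remaining intersections form a compact subset of $Y \setminus (K \cup \gamma_1)$. Contact vector fields span every tangent space and $2+2<\dim Y$. By parametric transversality we can therefore remove these intersections by a small contact perturbation of $\Psi$ supported in $Y \setminus (K \cup \gamma_1)$.

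The compact connected sets
$$ Z_0=\Psi(K_0 \cup \mathcal{A}_0), \qquad Z_1=K_1 \cup \mathcal{A}_1 $$
now meet exactly along $\gamma_1$. The form $\Psi_*\alpha_0$ near $Z_0$ and the form $\alpha_1$ near $Z_1$ both define $\xi$, and near $\gamma_1$ both are equal to $(c_1)_*(dt+\lambda_0)$. Together they give a contact form near $Z_0 \cup Z_1$, which we extend to a contact form $\alpha$ for $\xi$ on $Y$.

Each $Z_i$ has arbitrarily small connected neighbourhoods that are periodic regions for $\alpha$. The union of two such neighbourhoods is a connected periodic region. A small regular neighbourhood of the image of $Z_0 \cup Z_1$ in its base defines the required block.
\end{proof}

\begin{rmk}
\label{rmk:commute}
All modifications take place outside of $K$, so they commute with the insertion of mapping tori at product charts inside $K$. If $j_i$ is a product chart in $K_i$, then $Y[\varphi_0,\varphi_1]$ is obtained from $Y_0[\varphi_0] \sqcup Y_1[\varphi_1]$ by the same two surgeries.
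\end{rmk}

\subsection{The two positions}
\label{sec:positions}

Let $A$ be a plumbing as in Subsection \ref{sec:plumbing}, and let $\varphi$ be admissible. Let $A^+$ be obtained from $A$ by attaching a collar. Apply Lemma \ref{lma:host} to $A^+$, and define
\begin{itemize}
\item $Y_0$ to be $\partial W_\varphi$ with $M(A,\varphi) \subset M(A^+,\varphi)$ replaced by $A \times S^1$; and
\item $Y_1=\OB(A^+,\id)$.
\end{itemize}
Each $Y_i$ has the periodic region $\operatorname{int}(A^+) \times S^1$, with a block $K_i=A \times S^1$ that is the image of a product chart. By construction,
\begin{equation}
\label{eq:positions}
Y_0[\varphi]=\partial W_\varphi \qquad\text{and}\qquad Y_1[\psi] \cong \OB(A,\psi)
\end{equation}
for every admissible $\psi$. Since $A$ is simply connected, a fibre of the periodic region of $Y_0$ outside of $K_0$ generates $\pi_1(W_\varphi) \cong \Z$.

\subsection{Dimension at least seven}

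Let $n \ge 3$ and take $A$ from Example \ref{exm:sphere}. Put
$$ \mu=\tau_{S_1} \circ \cdots \circ \tau_{S_{r-1}} \circ \tau_{S_r}, \qquad \varphi=\tau_{S_1} \circ \cdots \circ \tau_{S_{r-1}} \circ \tau_{S_r}^{-1}. $$
Let $Y$ be obtained by applying Proposition \ref{prp:join} to the manifolds $Y_0$ and $Y_1$ of Subsection \ref{sec:positions}. The two product charts $j_0,j_1$ of $A \times S^1$ lie in one connected periodic region $P$, which we take to be the interior of a block. They cover symplectic, and hence orientation-preserving, embeddings of $A$ into the base.

Lemma \ref{lma:swap} with $E=U=A$ gives an equivariant diffeomorphism of $P$ that exchanges $j_0$ and $j_1$. Its extension by the identity preserves the Reeb vector field of $Y$. By Lemma \ref{lma:transport} there is a diffeomorphism
$$ X := Y[\varphi,\mu] \to Y[\mu,\varphi] $$
that takes one Reeb vector field to the other. Let $\alpha$ be the contact form on $X$, and let $\beta$ be the pull-back of the contact form on $Y[\mu,\varphi]$. Then $R_\alpha=R_\beta$.

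By Remark \ref{rmk:commute} and \eqref{eq:positions}, the manifold $Y[\mu,\varphi]$ arises from $Y_0[\mu] \,\sharp \OB(A,\varphi)$ by a subcritical surgery. The second summand is overtwisted by Lemma \ref{lma:plumbing}(2). Hence $\ker\beta$ is overtwisted.

In the same way, $X$ arises from $\partial W_\varphi \,\sharp \OB(A,\mu)$, and here the second summand is the standard sphere by Lemma \ref{lma:plumbing}(1). So $(X,\ker\alpha)$ bounds the Weinstein domain
$$ W=\left(W_\varphi \,\natural\, B^{2n+2}\right) \cup (\text{$2$-handle}). $$
The reduced homology of $A$ is concentrated in degree $n$. Lemma \ref{lma:plumbing}(3) and the Wang sequence thus show that $W_\varphi$ has the integral homology of a circle. The attaching circle $\gamma_0\gamma_1^{-1}$ of the $2$-handle generates the fundamental group, because $\gamma_0$ generates $\pi_1(W_\varphi)$ and $\gamma_1$ is contractible in the ball. It follows that $W$ is contractible. Its handles have index at most $n+1 \le \dim W-3$, so $\partial W$ is simply connected. By the h-cobordism theorem $W$ is diffeomorphic to the ball, and $X$ to $S^{2n+1}$.

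\subsection{Dimension five}

When $n=2$, Example \ref{exm:sphere} is not available. Instead we enlarge the base of the periodic region until a single Lagrangian sphere is contained in a smooth domain bounded by $S^3$.

Let $A$ be the plumbing of two spheres $C=S_1$ and $S=S_2$ that meet in one point. Let $U \cong D^*S^2$ be a small disc cotangent neighbourhood of $S$ that meets $C$ in one fibre, and let $\varphi=\tau_S^{-1}$ be supported in the interior of $U$. Since $A \setminus U$ is connected, the function $h$ of $\varphi$ is supported there too. Inserting $\varphi$ over $U$ is therefore the same as inserting it over $A$.

Take $Y_0$ and $Y_1$ from Subsection \ref{sec:positions}, together with four copies of the standard $S^5$ with the Hopf flow of period one. Each such sphere is a periodic region with base $\CP^2$. As its block we take the preimage of a closed tubular neighbourhood of a line. Apply Proposition \ref{prp:join} first to $Y_0$ and $Y_1$, and then four more times to add the spheres. We obtain a contact manifold $Y$ with a connected periodic region $P \to N$ that contains all six blocks. Again we take $P$ to be the interior of a block.

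The oriented four-manifold $N$ contains two disjoint copies of $A$. We denote the corresponding copies of $U$, $S$ and $C$ by $U^i$, $S^i$ and $C^i$, for $i=0,1$. It also contains four lines $L_1,\ldots,L_4$, which are disjoint from each other and from the copies of $A$. We have
$$ S^i \cdot S^i=C^i \cdot C^i=-2, \qquad L_k \cdot L_k=1. $$
The Euler class of $P$ vanishes on $S^i$ and $C^i$, and it takes the same value on all four lines. Use disjoint tubes that avoid $U^0 \cup U^1$ to form the disjoint smoothly embedded spheres
$$ G^0=C^0 \,\sharp\, L_1 \,\sharp\, \overline{L_2}, \qquad G^1=C^1 \,\sharp\, L_3 \,\sharp\, \overline{L_4}, $$
where the bar denotes the opposite orientation. Then $G^i \cdot G^i=-2+1+1=0$, and the Euler class vanishes on $G^i$. Moreover, $G^i$ meets $U^i$ in one fibre and is disjoint from $U^{1-i}$.

Let $E^i$ be the union of $U^i$ and a thin neighbourhood of $G^i$, with corners rounded. It consists of $U$ and a smooth $2$-handle attached along the boundary of the fibre $C \cap U$, and the framing of the handle is determined by $G^i \cdot G^i=0$. Thus $E^0$ and $E^1$ are the images of orientation-preserving embeddings of one manifold $E \supset U$, and these extend the given embeddings of $U$. The Kirby diagram of $E$ is the Hopf link with framings $-2$ and $0$, so $\partial E \cong S^3$. The bundle $P$ is trivial over $E^i$, since $E^i$ is simply connected and $H_2(E^i;\Z)$ is generated by $S^i$ and $G^i$.

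Lemmas \ref{lma:swap} and \ref{lma:transport} now give a diffeomorphism
$$ X := Y[\varphi,\id] \to Y[\id,\varphi] $$
that takes one Reeb vector field to the other. Define $\alpha$ and $\beta$ as before.

The manifold $Y[\id,\varphi]$ is obtained by connected sums and subcritical surgeries from six contact manifolds. One of them is $\OB(A,\tau_S^{-1})$, which is overtwisted by Lemma \ref{lma:plumbing}(2). Hence $\ker\beta$ is overtwisted.

The manifold $(X,\ker\alpha)$ bounds the Weinstein domain obtained by attaching five $1$-handles and five $2$-handles to the disjoint union of $W_\varphi$, $A \times D^2$ and four balls. The $1$-handles connect the six components, and the first $2$-handle kills $\pi_1(W_\varphi)$. The filling is thus simply connected. So is $X$, since the filling has dimension six and handles of index at most three.

\subsection{Connected sums}

In both cases the diffeomorphism $F$ has compact support in a proper open subset of $Y$. Therefore $\alpha=\beta$ on a non-empty open subset of $X$. Form the connected sum with $(Z,\zeta)$ inside this subset, using the same contact form on $Z$ and on the neck for both $\alpha$ and $\beta$. The two resulting forms coincide wherever they have been modified, so their Reeb vector fields still agree everywhere. This completes the proof of Theorem \ref{thm:main}. \qed

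\section{Proof of Theorem \ref{thm:time}}

Up to a change of time, the Reeb flow of an open book depends only on the smooth conjugacy class of its monodromy.

\begin{lma}
\label{lma:conjugate}
Let $V$ be a Liouville domain, and let $f$ be a diffeomorphism of $V$ that is the identity near $\partial V$. Suppose that $\varphi$ and $\varphi'=f \circ \varphi \circ f^{-1}$ are both admissible. Then there is a diffeomorphism $\OB(V,\varphi) \to \OB(V,\varphi')$ that is the identity on $\partial V \times D^2$ and takes the Reeb vector field to a positive multiple of the Reeb vector field.
\end{lma}
\begin{proof}
Let $\Sigma_\varphi$ be the quotient of $V \times \R$ by $(x,s+1) \sim (\varphi(x),s)$. Choose $\rho \colon [0,1] \to [0,1]$ that is equal to $0$ near $0$ and to $1$ near $1$, with $0 \le \rho' \le 2$. Since $|h|<1/2$, the formula
$$ (x,s) \mapsto (x,\,s+\rho(s)h(x)), \qquad s \in [0,1], $$
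defines a diffeomorphism $\Sigma_\varphi \to M(V,\varphi)$. It is the identity near the boundary, and it takes $\partial_s$ to a positive multiple of $\partial_t$. The same applies to $\varphi'$. Finally, $f \times \id$ induces a diffeomorphism $\Sigma_\varphi \to \Sigma_{\varphi'}$ that preserves $\partial_s$ and is the identity near the boundary.
\end{proof}

For every even $n$ we now find $V$, $\varphi$ and $f$ such that $\OB(V,\varphi)$ is the standard sphere and $\OB(V,\varphi')$ is overtwisted.

Suppose first that $n=2$. Take $V=D^*S^2$ and $\varphi=\tau_S$. We use the rotation of the two-dimensional cotangent fibres, which also appears in Seidel's proof that $\tau_S^2$ is smoothly isotopic to the identity \cite{Seidel}. Let $f$ rotate each fibre through an angle that depends only on $|p|$, equals $\pi$ on a disc bundle containing the support of $\tau_S$, and vanishes near $\partial V$. By \eqref{eq:reverse} we have $\varphi'=\tau_S^{-1}$, and Lemma \ref{lma:plumbing} applies.

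Suppose next that $n \ge 4$ is even. Take $(A,\lambda)$ from Example \ref{exm:sphere} and put $\overline{A}=(A,-\lambda)$. This is again a plumbing, with the same Lagrangian spheres. Consider the following diffeomorphisms of the underlying manifold, where the twists are taken with respect to $\lambda$:
$$ \mu=\tau_{S_1} \circ \cdots \circ \tau_{S_r}, \qquad \overline\mu=\tau_{S_1}^{-1} \circ \cdots \circ \tau_{S_r}^{-1}. $$
Let $V=A \,\natural\, \overline{A}$, and let $\varphi$ be equal to $\mu$ on $A$ and to $\overline\mu$ on $\overline{A}$. By \eqref{eq:reverse} all the twists in $\varphi$ are positive, so $\OB(V,\varphi)$ is the standard sphere.

Since $n$ is even, $d\lambda$ and $-d\lambda$ define the same orientation. Apply Lemma \ref{lma:swap}(1) in the interior of $V$, where $E$ is a slightly shrunk copy of $A$ that contains the supports of the twists. We get a diffeomorphism $f$ that exchanges the two copies of $E$ by the identity map. Then $\varphi'$ is equal to $\overline\mu$ on $A$ and to $\mu$ on $\overline{A}$. All its twists are negative, and $\OB(V,\varphi')$ is overtwisted by Lemma \ref{lma:plumbing}(2).

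In both cases Lemma \ref{lma:conjugate} gives a standard contact form $\alpha_0$ and an overtwisted contact form $\beta_0$ on $S^{2n+1}$. They have positively proportional Reeb vector fields, and they agree on a non-empty open set. Choose a point $p$ in this set that does not lie on some fixed overtwisted disc of $\beta_0$. Let $D$ be the complement of an open ball around $p$, so small that $\alpha_0=\beta_0$ near its closure and that the overtwisted disc lies in the interior of $D$.

The complement of $p$ in the standard sphere is contactomorphic to the standard $\R^{2n+1}$ \cite[Proposition 2.1.8]{Geiges:Book}. After a contact dilation, a neighbourhood of $(D,\ker\alpha_0)$ therefore embeds into any given Darboux ball of $(Z,\xi)$. Extend $\alpha_0$ from the image of a smaller neighbourhood of $D$ to a contact form $\alpha$ for $\xi$. Let $\beta$ be equal to $\beta_0$ on the image of $D$ and to $\alpha$ elsewhere. Then $\beta$ is an overtwisted contact form, and $R_\beta$ is a positive multiple of $R_\alpha$. \qed

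\end{document}
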